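\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{Rubber rolling over a sphere: a short proof of Hamiltonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\it Key words: Nonholonomic mechanics, Rubber rolling, Reducing multiplier}

\medskip
\noindent {\it AMS MSC}: 37J60, 70F25, 70E18.

\bigskip
\noindent {\small Abstract. A balanced ball of radius $b$, with unequal moments of inertia, rolls without slipping or twisting over a fixed sphere of radius $a$. Koiller and Ehlers showed that the reduced motion is Hamiltonian in the time $d\tau=F^{(b-a)/2a}dt$, where $F$ is a quadratic form in the Poisson vector $\gamma$, and they found the Hamiltonian in sphero-conical coordinates. We prove their theorem directly from d'Alembert's principle. The proof rests on one observation: $\gamma/\sqrt F$ moves on an ellipsoid whose normal is perpendicular to the angular momentum. It uses no reduction theory, curvature, invariant measure or multiplier theorem, and the exponent can be read off from it.}

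\tableofcontents

\section{Introduction}

The equations of a nonholonomic system come from d'Alembert's principle and are in general not Hamiltonian. Chaplygin \cite{Chaplygin} discovered that a position dependent change of time sometimes makes them so. A basic example is the ``rubber'' ball, which can neither slip nor twist about the normal at the contact point. Rolling over a plane was treated in \cite{EKMR}. Rolling over a sphere, our subject, is Theorem 1 of Koiller and Ehlers \cite{KE}.

The proofs of that theorem known to us take one of three routes.
\begin{itemize}
\item In \cite{KE} the system is reduced along a principal connection. The curvature is computed and paired with the momentum map, and the resulting 2-form is shown to be conformally closed by a coordinate calculation, partly by computer algebra.
\item One may check that the reduced system has an invariant measure, bring the equations to Chaplygin's form, and apply his reducing multiplier theorem for two degrees of freedom. See \cite{BBM} for the method, and \cite{BM,Jov,GJ} for this system.
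\item Jovanovi\'c \cite{Jov} works in $\R^n$, with a class of inertia operators that is unrestricted when $n=3$. He computes the curvature and the reduced equations, and then Hamiltonizes these.
\end{itemize}
Garc\'{\i}a-Naranjo and Marrero \cite{GNM} give a general criterion, $\phi$-simplicity of the gyroscopic tensor. To apply it one must first compute that tensor.

In the proof below, the reaction forces are never solved for, and no curvature, divergence or gyroscopic tensor is computed. We apply a one-line vector identity twice, first on the unit sphere and then on an ellipsoid. The theorem is not new; the contribution is this argument, which we have not found in the literature. The expert can go straight to section \ref{ham}, which contains all of it. Section \ref{sphcon} then gets the explicit Hamiltonian from one partial fraction expansion.

Several ingredients are borrowed. Comparing the variation of the angular velocity with the derivative of a virtual rotation is the classical device of transpositional relations \cite{NF}. The final change of time is Chaplygin's. The projection onto the ellipsoid is, up to a linear map, the change of variables used by Gaji\'c and Jovanovi\'c \cite{GJ} to pass to a particle on a round sphere, a correspondence found for $n=3$ by Borisov and Mamaev \cite{BM}. In \cite{GJ} it is applied to the system once Hamiltonized. Here it produces the Hamiltonization.

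\subsection{Main results}

The ball has mass $\mu$, its center of mass is its geometric center, and its inertia matrix is $A={\rm diag}(I_1,I_2,I_3)$. As in \cite{KE}, the radius $b$ carries a sign. It is positive for external contact and negative when one sphere lies inside the other, and $b\neq0,-a$. Put
$$
k=1+\frac ba\,,\qquad \tA=A+\mu b^2\,{\rm id}\,.
$$
The plane is included as $a=\infty$, $k=1$, with $(b-a)/a$ read as $k-2$.

Let $q$ be the contact point, $R\in SO(3)$ the attitude, and $\gamma=R^{-1}(q/a)\in S^2$ the {\it Poisson vector}. Define
\begin{equation}\label{defs}
T(\gamma,\dot\gamma)=\frac{k^2}{2}\big(\tA(\dot\gamma\times\gamma),\dot\gamma\times\gamma\big)\,,\qquad
F(\gamma)=k^2\det\tA\;(\tA^{-1}\gamma,\gamma)\,,
\end{equation}
$$
f=F^{\frac{b-a}{2a}}=F^{\frac k2-1}\,.
$$
When $I_1<I_2<I_3$, the sphero-conical coordinates $I_1<\lambda_1<I_2<\lambda_2<I_3$ are defined on each open octant of $S^2$ by
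\begin{equation}\label{coords}
\gamma_j^2=\frac{(I_j-\lambda_1)(I_j-\lambda_2)}{\prod_{l\neq j}(I_j-I_l)}\,,\qquad j=1,2,3\,.
\end{equation}
We abbreviate $u_i=\lambda_i+\mu b^2$.

\begin{theorem}[Koiller and Ehlers]\label{main}
Introduce the new time $\tau$ by $d\tau/dt=f(\gamma)$.

{\rm (i)} For any moments of inertia, a curve in $S^2$ is the Poisson vector of a motion of the ball if and only if, in the time $\tau$, it solves Lagrange's equations for
$$
T_*(\gamma,\gamma')=f(\gamma)^2\,T(\gamma,\gamma')\,,\qquad \gamma'=d\gamma/d\tau\,.
$$

{\rm (ii)} If $I_1<I_2<I_3$, then $F=k^2u_1u_2$, and in sphero-conical coordinates the equations of motion are
\begin{equation}\label{H}
\frac{d\lambda}{d\tau}=H_P\,,\quad \frac{dP}{d\tau}=-H_\lambda\,,\qquad
2H=(u_1u_2)^{-\frac{b-a}{a}}\left(\frac{P_1^2}{c_1}+\frac{P_2^2}{c_2}\right),
\end{equation}
where
\begin{equation}\label{c}
\begin{aligned}
c_1&=\frac{k^2}{4}\,\frac{(\lambda_2-\lambda_1)\,u_2}{(\lambda_1-I_1)(I_2-\lambda_1)(I_3-\lambda_1)}\,,\\
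c_2&=\frac{k^2}{4}\,\frac{(\lambda_2-\lambda_1)\,u_1}{(\lambda_2-I_1)(\lambda_2-I_2)(I_3-\lambda_2)}\,,
\end{aligned}
\end{equation}
and $P_i=(u_1u_2)^{(b-a)/a}\,c_i\,d\lambda_i/d\tau$. Thus the nonholonomic vector field is $X_{nh}=F^{\frac{b-a}{2a}}X_H$.
\end{theorem}

The two integrable cases found by Borisov and Mamaev \cite{BM} follow.

\begin{corollary}\label{cor}
Let $I_1<I_2<I_3$. The Hamilton--Jacobi equation separates for rolling over a plane, and for $b=-2a$.
\end{corollary}

\section{Preliminaries}

This section is standard. We include it so that the proof starts from first principles.

\subsection{Kinematics of the Poisson vector}

Let $n=q/a$ be the unit normal and $X=(a+b)n$ the center of the ball. Write $\Omega$ and $\omega=R\Omega$ for the angular velocity in the body and in space. Since $q-X=-bn$, the no-slip and no-twist constraints are
\begin{equation}\label{constraints}
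\dot X=b\,\omega\times n\,,\qquad (\omega,n)=0\,.
\end{equation}
The first gives $\dot n=(1-1/k)\,\omega\times n$. This also holds for the plane, where $n$ is constant. Differentiating $\gamma=R^{-1}n$ yields $k\dot\gamma=\gamma\times\Omega$. As $(\Omega,\gamma)=0$, we obtain
\begin{equation}\label{Omega}
\Omega=k\,\dot\gamma\times\gamma\,.
\end{equation}
Conversely, every curve $\gamma(t)$ in $S^2$ comes from a curve satisfying the constraints. One defines $\Omega$ by (\ref{Omega}), solves $\dot Rv=R(\Omega\times v)$ for $R$, and sets $n=R\gamma$.\footnote{For the plane, $n$ comes out constant and $X$ is obtained by integrating (\ref{constraints}).}

Put $L=\tA\Omega$. The kinetic energy is $\frac12\mu b^2|\Omega|^2+\frac12(A\Omega,\Omega)=\frac12(L,\Omega)$, which is the function $T$ of (\ref{defs}).

\subsection{Equations of motion}

A virtual displacement consists of a rotation $\xi\perp\gamma$, written in the body frame, and the translation $b\,R\xi\times n$ of the center. D'Alembert's principle states that, for all such $\xi$,
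$$
(A\dot\Omega+\Omega\times A\Omega,\,\xi)+\mu\,(\ddot X,\,b\,R\xi\times n)=0\,.
$$
In $\ddot X=b\,\dot\omega\times n+b\,\omega\times\dot n$ the last term is parallel to $n$, because $\omega$ and $\dot n$ are both perpendicular to $n$. Since $R\xi\perp n$ and $\dot\omega=R\dot\Omega$, the translational term equals $\mu b^2(\dot\Omega,\xi)$. Also $\Omega\times A\Omega=\Omega\times L$. The equations of motion are therefore (\ref{Omega}) together with
\begin{equation}\label{dalembert}
(\dot L+\Omega\times L,\,\xi)=0\qquad\hbox{for all }\xi\perp\gamma\,.
\end{equation}

\section{The sphere-sphere system in the new time}

\subsection{Hamiltonization}\label{ham}

Take any local coordinates $s=(s_1,s_2)$ on $S^2$, and regard $\Omega$, $L$ and $T$ as functions of $(s,\dot s)$ through (\ref{Omega}). Fix an index $i$ and write $\delta=\partial/\partial s_i$, with $\dot s$ held fixed. Set
$$
\xi=k\,\delta\gamma\times\gamma=\frac{\partial\Omega}{\partial\dot s_i}\,,\qquad
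p=(L,\xi)=\frac{\partial T}{\partial\dot s_i}\,,\qquad
\Delta=\delta\Omega-\dot\xi\,.
$$
Note that $\delta T=(L,\delta\Omega)$, and that the vectors $\xi$ for $i=1,2$ span $\gamma^\perp$.

\begin{lemma}\label{key}
Along any curve $s(t)$,
$$
\Omega\times\xi=\frac k2\,\Delta\,,\qquad\qquad (L,\Delta)=\frac{2T\,\delta F-p\,\dot F}{F}\,.
$$
\end{lemma}

\noindent{\bf Proof.} For any vector function $z(s)$ we have $\delta\dot z=\frac d{dt}\delta z$, and hence
\begin{equation}\label{identity}
\delta(\dot z\times z)-\frac d{dt}(\delta z\times z)=2\,\dot z\times\delta z\,.
\end{equation}

Take $z=\gamma$. Then (\ref{identity}) gives $\Delta=2k\,\dot\gamma\times\delta\gamma$. The map $v\mapsto v\times\gamma$ is a quarter turn of the tangent plane, so $\Omega\times\xi=k^2\,\dot\gamma\times\delta\gamma$. This proves the first formula.

Now take $z=\gamma/\sqrt F$. Then $k\,\dot z\times z=\Omega/F$ and $k\,\delta z\times z=\xi/F$, so (\ref{identity}) gives
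$$
\frac{\Delta}{F}-\frac{\Omega\,\delta F-\xi\,\dot F}{F^2}=2k\,\dot z\times\delta z\,.
$$
The point $z$ lies on an ellipsoid $(\tA^{-1}z,z)={\rm const}$. Hence $\dot z\times\delta z$ is a multiple of the normal $\tA^{-1}\gamma$, and by the no-twist constraint
$$
(L,\tA^{-1}\gamma)=(\Omega,\gamma)=0\,.
$$
Taking the scalar product with $L$ proves the second formula. \fin

\noindent{\bf Proof of Theorem \ref{main}(i).} By the lemma, and since $df/f=(\frac k2-1)\,dF/F$,
\begin{align*}
(\dot L+\Omega\times L,\,\xi)&=\dot p-(L,\dot\xi)-(L,\Omega\times\xi)\\
&=\dot p-\delta T-\Big(\frac k2-1\Big)(L,\Delta)\\
&=\frac1f\,\frac d{dt}(fp)-\frac1{f^2}\,\delta(f^2T)\,.
\end{align*}
Because $s'=\dot s/f$ and $T$ is quadratic in the velocities, we have $\partial T_*/\partial s_i'=fp$ and $\partial T_*/\partial s_i=f^{-2}\delta(f^2T)$. So along every curve
\begin{equation}\label{final}
(\dot L+\Omega\times L,\,\xi)=\frac d{d\tau}\frac{\partial T_*}{\partial s_i'}-\frac{\partial T_*}{\partial s_i}\,.
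\end{equation}
Thus (\ref{dalembert}) is equivalent to Lagrange's equations for $T_*$. \fin

\begin{remark}
{\rm An explanation of the exponent $\frac{b-a}{2a}=\frac k2-1$ was asked for in \cite{KE}. In the calculation above, $\frac k2$ comes from Euler's term $\Omega\times L$, and $-1$ comes from the difference between $\delta\Omega$ and $\dot\xi$. They cancel exactly when $b=a$, in which case no change of time is needed.}
\end{remark}

\subsection{Sphero-conical coordinates}\label{sphcon}

\noindent{\bf Proof of Theorem \ref{main}(ii).} Let $\chi(w)=(w-I_1)(w-I_2)(w-I_3)$. Comparing residues shows that (\ref{coords}) is the partial fraction expansion
\begin{equation}\label{G}
G(w):=\sum_j\frac{\gamma_j^2}{w-I_j}=\frac{(w-\lambda_1)(w-\lambda_2)}{\chi(w)}\,.
\end{equation}
At $w=-\mu b^2$ this reads $(\tA^{-1}\gamma,\gamma)=u_1u_2/\det\tA$. Hence $F=k^2u_1u_2$.

Let $e_i=\partial\gamma/\partial\lambda_i$. Logarithmic differentiation of (\ref{coords}) gives $e_i=\frac12(\lambda_i-A)^{-1}\gamma$. Therefore $|e_i|^2=-\frac14G'(\lambda_i)$, that is,
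\begin{equation}\label{lengths}
|e_1|^2=\frac{\lambda_2-\lambda_1}{4\chi(\lambda_1)}\,,\qquad
|e_2|^2=-\frac{\lambda_2-\lambda_1}{4\chi(\lambda_2)}\,.
\end{equation}
The same formula gives $\tA e_i=u_ie_i-\frac12\gamma$. So $e_1,e_2$ are principal axes of the form $(\tA v,v)$ on $\gamma^\perp$, with eigenvalues $u_1\neq u_2$, and in particular they are perpendicular. The quarter turn $v\mapsto v\times\gamma$ exchanges the two axes, whence
$$
2T=k^2\big(u_2|e_1|^2\dot\lambda_1^2+u_1|e_2|^2\dot\lambda_2^2\big)=c_1\dot\lambda_1^2+c_2\dot\lambda_2^2\,,
$$
with $c_1,c_2$ as in (\ref{c}). Up to a constant factor, which does not affect Lagrange's equations, $T_*$ is thus
\begin{equation}\label{Tstar}
\tfrac12\,(u_1u_2)^{\frac{b-a}{a}}\big(c_1\lambda_1'^{\,2}+c_2\lambda_2'^{\,2}\big)\,.
\end{equation}
Its Legendre transform is the Hamiltonian (\ref{H}), with the stated momenta.\footnote{The momenta in section 3.5 of \cite{KE} differ from these by a constant factor, which amounts to a constant rescaling of $\tau$.} \fin

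\subsection{The two integrable cases}

\noindent{\bf Proof of Corollary \ref{cor}.} It suffices to put the metric in Liouville form
$$
\big(U(s_2)-U(s_1)\big)\left(\frac{ds_1^2}{w_1(s_1)}+\frac{ds_2^2}{w_2(s_2)}\right),
$$
since the Hamilton--Jacobi equation $w_1P_1^2+w_2P_2^2=2h\,(U(s_2)-U(s_1))$ then separates. By (\ref{Tstar}), the metric is a constant multiple of
\begin{equation}\label{metric}
(u_1u_2)^{b/a}\,(u_2-u_1)\left(\frac{d\lambda_1^2}{u_1\chi(\lambda_1)}-\frac{d\lambda_2^2}{u_2\chi(\lambda_2)}\right).
\end{equation}
For the plane, $b/a=0$ and this is already in Liouville form.

For the other case we follow \cite{BM,GJ} and use the unit vector
$$
x=\tA^{-1/2}\gamma/\rho\,,\qquad \rho^2=(\tA^{-1}\gamma,\gamma)=(\tA x,x)^{-1}\,.
$$
For an invertible symmetric matrix $B$ one has $Bv\times Bv'=(\det B)\,B^{-1}(v\times v')$. With $B=\tA^{-1/2}$ this gives $2T=k^2\det\tA\;\rho^4|\dot x|^2$. So the metric of $T_*$ is a constant multiple of $(\tA x,x)^{-k}|dx|^2$.

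Let $\nu_1,\nu_2$ be the sphero-conical coordinates of $x$. Expanding (\ref{G}) at $w=\infty$, with $x$ in place of $\gamma$, gives $(\tA x,x)=C-\nu_1-\nu_2$, where $C=I_1+I_2+I_3+\mu b^2$. If $b=-2a$ then $k=-1$, and by (\ref{lengths})
$$
(\tA x,x)\,|dx|^2=\frac14\big(U(\nu_2)-U(\nu_1)\big)\left(\frac{d\nu_1^2}{\chi(\nu_1)}-\frac{d\nu_2^2}{\chi(\nu_2)}\right),\quad U(\nu)=C\nu-\nu^2\,.
$$
This is in Liouville form. \fin

\begin{remark}
{\rm Corollary 1 in the December 2006 preprint of \cite{KE} asserts that the case $b=-2a$ separates in $\lambda_1,\lambda_2$ themselves. However, the factor $(u_2-u_1)/(u_1u_2)^2$ in (\ref{metric}) has a nonzero mixed derivative, so the change to $\nu_1,\nu_2$ is needed. Theorem \ref{main} is not affected.}
\end{remark}

\section{Some further directions}

\subsection{Potential forces}

The virtual rotation $\xi$ of section \ref{ham} displaces the Poisson vector by $\gamma\times\xi/k=\delta\gamma$. A potential $V(\gamma)$ therefore adds $\delta V$ to the left side of (\ref{dalembert}). By (\ref{final}), Theorem \ref{main}(i) then holds with the same time $\tau$ and the Lagrangian $T_*-V$.

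\subsection{Higher dimensions}

The argument does not depend on there being two degrees of freedom. On $so(n)$ put $v\wedge v'=vv'^T-v'v^T$ and $\langle Y,Z\rangle=-\frac12{\rm tr}\,YZ$. The rubber ball in $\R^n$ obeys \cite{Jov}
$$
\Omega=k\,\gamma\wedge\dot\gamma\,,\qquad \langle\dot L+[\Omega,L],\,\xi\rangle=0\quad\hbox{for all }\xi\in\gamma\wedge\R^n\,.
$$
For the inertia operators considered there, $L=k\,B\gamma\wedge B\dot\gamma$ with $B$ a positive diagonal matrix. Take $F=(B\gamma,\gamma)$ and $\xi=k\,\gamma\wedge\delta\gamma$. Identity (\ref{identity}) holds with $\wedge$ in place of $\times$, and
$$
[\Omega,\xi]=k^2\,\delta\gamma\wedge\dot\gamma=\frac k2\,\Delta\,.
$$
For $z=\gamma/\sqrt F$, both $\dot z$ and $\delta z$ are perpendicular to $B\gamma$, so $\langle L,\delta z\wedge\dot z\rangle=0$. Lemma \ref{key} and equation (\ref{final}) follow as before. This recovers Jovanovi\'c's Hamiltonization with multiplier $(B\gamma,\gamma)^{k/2-1}$. For $k=1$ it is the multiplier found by Fedorov and Jovanovi\'c \cite{FJ} for the multidimensional Veselova system.

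It would be interesting to know which other rolling bodies have a multiplier that comes in this way from an auxiliary surface with normal perpendicular to $L$.

\end{document}
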